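# Optimal subgroup selection beyond smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a clinical trial, one would like to report a set of covariate values on which, with prescribed probability, the regression function is everywhere at least a given threshold. This is impossible without assumptions, and optimal procedures have so far been devised one model at a time. We determine which assumptions suffice, and at what cost, when the covariate distribution is arbitrary. Our results cover every function class that is closed under monotone contractions of the response, as well as every assumption that restricts only the shape of the target subgroup. For all of these, the answer is given by one combinatorial quantity, a one-sided star number $s(\Delta)$. Uniformly consistent selection is possible if and only if $s(\Delta)$ is finite for every $\Delta>0$. The minimax regret at effect size $\Delta$ is $s(\Delta)/(n\Delta^2)$, up to logarithmic factors in the rate and in the argument of $s$. For example, if the target subgroup is a hyper-rectangle in $\mathbb R^d$, then no smoothness is needed and the sample complexity is linear in $d$, up to logarithms. The results extend to heterogeneous treatment effects in randomised trials.

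## 1. Introduction

Suppose that a trial suggests that a treatment works for some patients and not for others. The investigators would like to name a subgroup, chosen from the data, and to assert that the expected outcome is acceptable for every patient in it. Reeve, Cannings and Samworth (2023) formalised this task. Given a regression function $\eta$ and a threshold $\tau$, one must select a set $\hat A$ that lies inside $\{x:\eta(x)\ge\tau\}$ with probability at least $1-\alpha$. Subject to this Type I error constraint, one seeks to minimise the regret, namely the mass of the super-level set that is left out.

Those authors showed that knowing $\eta$ to be Lipschitz is of no use unless the Lipschitz constant is also known, and they found the minimax regret over Hölder classes with known parameters. Müller et al. (2025a) replaced smoothness with monotonicity. Both theories are tailored to their models, and both suffer from a curse of dimensionality. The aim of this paper is to answer the underlying question: what has to be assumed about $\eta$ before a subgroup can be certified, and how many observations are then required?

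Call $x_1,\dots,x_s$ a *star* at scale $\Delta$ if, for each $i$, the model contains a function that is below $\tau$ at $x_i$ and at least $\tau+\Delta$ at all the other points. Let $s(\Delta)$ be the size of the largest star. Good outcomes at the other points of a star cannot vouch for $x_i$, so one expects each point to need about $\Delta^{-2}$ observations of its own.

Our main result, Theorem 1 in Section 2, shows that this is essentially the only obstruction. When $\eta$ takes no values in $[\tau,\tau+\Delta)$, the minimax regret over all covariate distributions is
$$
\min\Big\{\frac{s(\Delta)}{n\Delta^2},\,1\Big\},\tag{1}
$$
up to logarithmic factors in the rate and in the argument of $s$. A single procedure attains this for all $\Delta$, and its Type I error guarantee does not depend on any such gap. The theorem applies to Lipschitz classes on arbitrary metric spaces, to monotone functions on arbitrary partial orders, to non-convex classes such as sparse nonparametric models, and to models that restrict only the shape of the super-level set. Corollary 2 characterises the models in which consistent selection is possible, and Corollary 3 gives rates under margin conditions.

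The difficulty lies in the upper bound, which we present in Section 3. The standard general approach is to form a confidence set for $\eta$ and to select the points at which all of its members exceed $\tau$. Analyses of this approach multiply a star number by the complexity of the model, which is typically of the same order, so that the numerator in (1) is squared. To avoid this, we show that a random set that is unlikely to contain any given point can be located with very little information. False selections therefore become easier to find as they become rarer, and can be removed in logarithmically many rounds. Section 4 contains the lower bound constructions and Section 5 treats heterogeneous treatment effects. All proofs are in the appended supplementary material.

Three limitations should be kept in mind. Optimality is in the worst case over covariate distributions, and model-specific procedures can be faster for regular designs. The lower bound does not cover linear models or Hölder exponents above one. Finally, our procedure solves an optimisation problem of exponential size, so it settles the statistical question but not the computational one.

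Other recent work on subgroups includes the estimation of level sets of treatment effects (Bonvini, Kennedy and Keele, 2023), guarantees for the average effect in the selected set (Cheng, Spector and Janson, 2025) and applications to clinical trials (Müller et al., 2025b). Barber (2020) showed that assumption-free confidence intervals for a binary regression function cannot shrink in general. For convex classes and a fixed design, optimal intervals at a single point are well understood (Donoho, 1994; Armstrong and Kolesár, 2018).

The closest precedents for our results are in learning theory. With noiseless labels, subgroup selection is learning with one-sided error (Natarajan, 1987), whose two-sided form is known as reliable learning or perfect selective classification (Rivest and Sloan, 1988; El-Yaniv and Wiener, 2010). The star number $\mathfrak s$ of a binary class was introduced by Hanneke and Yang (2015), and Hanneke (2016) proved that the noiseless abstention rate is $O(\mathfrak s/n)$. Our definition is a scale-sensitive form of the star number centred at a constant labelling (Hanneke, 2024). With noise, Wiener and El-Yaniv (2015) and Gelbhart and El-Yaniv (2019) use the confidence set approach. For a class of VC dimension $V$, this yields a worst-case bound of order $\mathfrak sV/(n\Delta^2)$, up to logarithms. Foster et al. (2021) obtain similar products for real-valued classes, using a different scale-sensitive star number. To our knowledge, it was not known that the second factor can be removed.

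The idea that sparse distributions on a class with a small star number have low entropy comes from the work of Brakensiek and Guruswami (2025) on code sparsification, which builds on Gilmer (2022). We need a version for real-valued functions, and prove it by a direct sum argument in the style of Bar-Yossef et al. (2004). We also use a form of the pinning lemma (Montanari, 2008) and sample compression (Littlestone and Warmuth, 1986).

We end this section with notation. Let $[n]:=\{1,\dots,n\}$, $x_+:=\max(x,0)$ and $\mathcal X_t(f):=\{x:f(x)\ge t\}$. We write $I(\cdot\,;\cdot)$ for mutual information and $\mathrm{kl}(p,q)$ for the Kullback–Leibler divergence between Bernoulli distributions. Unless stated otherwise, $C$ denotes a universal constant whose value may change between occurrences.

## 2. Selection framework and minimax rates

Let $\mathcal X$ be a standard Borel space. We observe $n$ independent copies of $(X,Y)\sim P$, taking values in $\mathcal X\times[0,1]$, with marginal $\mu$ on $\mathcal X$ and regression function $\eta$. Given a non-empty class $\mathcal F$ of measurable functions from $\mathcal X$ to $[0,1]$, let $\mathcal P(\mathcal F)$ be the set of distributions that have a regression function in $\mathcal F$. No restriction is placed on $\mu$. For measurability, we assume that
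$$\{(x_1,\dots,x_m):\text{some }f\in\mathcal F\text{ has }f(x_i)\in I_i\text{ for all }i\}$$
is universally measurable for every $m$ and all intervals $I_1,\dots,I_m$.

Throughout, fix $\epsilon_0\in(0,1/2]$, $\tau\in[\epsilon_0,1-\epsilon_0]$ and $\alpha\in(0,1/8]$, and put $L:=\log(n/\alpha)$. A possibly randomised, data-dependent set $\hat A$ is *valid* if
$$
\inf_{P\in\mathcal P(\mathcal F)}\mathbb P_P\big(\hat A\subseteq\mathcal X_\tau(\eta)\big)\ge1-\alpha,
$$
where inclusion is up to $\mu$-null sets. Its regret is
$$
R_\tau(\hat A):=\mathbb E_P\big\{\mu\big(\mathcal X_\tau(\eta)\setminus\hat A\big)\bigm|\hat A\subseteq\mathcal X_\tau(\eta)\big\}.
$$
This is the regret of Reeve, Cannings and Samworth (2023) when every measurable set may be selected. Let $\mathcal P_\Delta(\mathcal F)$ consist of those $P\in\mathcal P(\mathcal F)$ with $\mu(\tau\le\eta<\tau+\Delta)=0$.

**Definition 1 (Star number).** For $a\le b$, the points $x_1,\dots,x_s$ form an *$(a,b)$-star* if there exist $f_1,\dots,f_s\in\mathcal F$ such that
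$$f_i(x_i)<a\quad\text{and}\quad f_i(x_j)\ge b\quad\text{for all }i\text{ and all }j\ne i.$$
For $\Delta\in[0,1-\tau]$, let $s(\Delta)$ be the supremum of the sizes of $(\tau,\tau+\Delta)$-stars.

**Definition 2 (Model types).** We call $\mathcal F$ a *contraction class* if $\phi\circ f\in\mathcal F$ whenever $f\in\mathcal F$ and $\phi:[0,1]\to[0,1]$ is non-decreasing and $1$-Lipschitz. We call $\mathcal F$ a *level set class* if it consists of all measurable $f:\mathcal X\to[0,1]$ with $\mathcal X_\tau(f)\in\mathcal A$, for some family of measurable sets $\mathcal A$.

The function $s$ is non-increasing. For a level set class it is constant, because the indicators of members of $\mathcal A$ belong to $\mathcal F$. The claims in the following examples are verified in Section S3.

**Example 1 (Smoothness).** Functions that are $1$-Lipschitz for a metric $\rho$ form a contraction class. Here $s(\Delta)$ is the largest size of a set whose pairwise distances exceed $\Delta$. For $(\beta,\lambda)$-Hölder functions on $[0,1]^d$, with $\beta\le1\le\lambda$, it is of order $(\lambda/\Delta)^{d/\beta}$. If $\lambda$ is unrestricted, it is infinite.

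**Example 2 (Shape of the subgroup).** If $\mathcal A$ consists of the products of $d$ closed intervals in $\mathbb R^d$, then $s(\Delta)=2d$. If $\mathcal A$ consists of the unions of two intervals in $\mathbb R$, or of the half-planes in $\mathbb R^2$, then $s(\Delta)=\infty$.

**Example 3 (Monotonicity).** Increasing functions on a finite partially ordered set, or on $[0,1]^d$, form a contraction class. Here $s(\Delta)$ is the supremum of the sizes of antichains.

**Example 4 (Sparsity).** Consider the functions on $[0,1]^d$ that are $1$-Lipschitz in the supremum norm and depend on at most $k$ unknown coordinates. They form a non-convex contraction class, with
$$\binom dk\Big\lfloor\frac1{2\Delta}\Big\rfloor^k\le s(\Delta)\le\binom dk\Big\lceil\frac1\Delta\Big\rceil^k .$$

Our main result is as follows.

**Theorem 1.** *Let $\mathcal F$ be a contraction class or a level set class, and let $n\in\mathbb N$.*

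***(i) Upper bound:*** *There is a valid selection set $\hat A_\star$ such that, for every $P\in\mathcal P(\mathcal F)$,*
$$
R_\tau(\hat A_\star)\le C\inf_{\Delta\in(0,1-\tau]}\bigg\{\mu(\tau\le\eta<\tau+\Delta)+\frac{L^5\big\{1+s\big(\Delta/(CL)\big)\big\}}{n\Delta^2}\bigg\}.
$$

***(ii) Lower bound:*** *There exists $c>0$, depending only on $\epsilon_0$, such that for every $\Delta\in(0,\epsilon_0/2]$ and every valid $\hat A$,*
$$
\sup_{P\in\mathcal P_\Delta(\mathcal F)}R_\tau(\hat A)\ge c\cdot\min\bigg\{\frac{\{s(\Delta)-2\}_+\log(1/\alpha)}{n\Delta^2},\,1\bigg\}.
$$

The constants do not depend on $\mathcal F$ or $\mathcal X$. For level set classes, the change of scale in (i) has no effect.

**Corollary 2.** *Let $\mathcal F$ be as in Theorem 1. The following are equivalent:*

*(a) $s(\Delta)<\infty$ for every $\Delta\in(0,1-\tau]$;*

*(b) there are valid selection sets $\hat A_n$ such that $\sup_{P\in\mathcal P_\Delta(\mathcal F)}R_\tau(\hat A_n)\to0$ for every $\Delta\in(0,1-\tau]$.*

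Next, for $\gamma>0$ and $C_{\mathrm M}\ge1$, let $\mathcal P^\gamma(\mathcal F)$ consist of those $P\in\mathcal P(\mathcal F)$ with $\mu(\tau\le\eta<\tau+t)\le C_{\mathrm M}t^\gamma$ for all $t\in(0,1-\tau]$.

**Corollary 3.** *Let $\mathcal F$ be a level set class, or a contraction class that is closed under pairwise minima. Suppose that there are $s_0\ge1$, $v\ge0$, $c_0>0$ and $\Delta_0\in(0,\epsilon_0/2]$ such that $c_0s_0\Delta^{-v}\le s(\Delta)-2\le s_0\Delta^{-v}$ for all $\Delta\in(0,\Delta_0]$. Put $\rho_n:=\min\{(s_0/n)^{\gamma/(\gamma+2+v)},1\}$. Then*
$$
c'\rho_n\le\inf_{\hat A\text{ valid}}\ \sup_{P\in\mathcal P^\gamma(\mathcal F)}R_\tau(\hat A)\le C'L^{5+v}\rho_n,
$$
*where $c',C'>0$ depend only on $\epsilon_0,\gamma,C_{\mathrm M},v,c_0$ and $\Delta_0$. The upper bound is attained by $\hat A_\star$, which does not use $\gamma$ or $C_{\mathrm M}$.*

For Hölder classes, Corollary 3 gives the rate $(\lambda^{d/\beta}/n)^{\beta\gamma/(2\beta+d+\beta\gamma)}$. This agrees, up to logarithms, with the rate of Reeve, Cannings and Samworth (2023) when their density exponent $\kappa$ equals one.

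For hyper-rectangles with $d\ge2$, the rate is $(d/n)^{\gamma/(\gamma+2)}$. Thus one qualitative assumption removes both the unknown smoothness constants and the curse of dimensionality. In the other direction, Example 4 shows that sparsity is of limited help, since for fixed $k$ certification requires a sample size of order $d^k$.

## 3. The selection procedure

In this section, $\mathcal F$ is arbitrary. Fix $\Delta\in(0,1-\tau]$, an integer $J\ge2$ and thresholds
$$\tau+\Delta/2\ge b_0\ge b_1\ge\dots\ge b_{J+1}=\tau.$$
We condition on the covariates, and denote them by $x_1,\dots,x_n$. For $T\subseteq[n]$ and $j\in[J+1]$, define the *hull*
$$
\langle T\rangle_j:=\Big\{x\in\mathcal X: f(x)\ge b_j\text{ for every }f\in\mathcal F\text{ with }f(x_i)\ge b_{j-1}\text{ for all }i\in T\Big\}.
$$
It increases with $T$ and contains $\{x_i:i\in T\}$. We write $i\in\langle T\rangle_j$ to mean $x_i\in\langle T\rangle_j$.

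Let $\hat s$ be the larger of $1$ and the size of the largest subset of the covariates that is a $(b_j,b_{j-1})$-star for some $j$. Lemma S1 provides, for each $V\subseteq[n]$, a subset $T_j(V)\subseteq V$ of size at most $2\hat s\log_2(2n)$ whose $j$th hull contains $V$. It therefore suffices to certify most of the good sample points, and then to take a hull.

We certify sample points by playing a game. A *state* $\omega$ consists of a vector $\theta\in[0,1]^n$ and sets $D_0\supseteq\dots\supseteq D_{J+1}$, subject to two conditions:

- there is an $f\in\mathcal F$ with $D_j=\{i:f(x_i)<b_j\}$ for all $j$;
- $\theta_i\le\tau+\Delta/2$ for all $i\in D_0$.

In state $\omega$, we observe independent $Y_i\sim\mathrm{Bern}(\theta_i)$ and report a set $S\subseteq[n]$. Write
$$G:=\{i:\theta_i\ge\tau+\Delta\},\qquad \delta(\omega):=\frac1\Delta\sum_{i\notin D_{J+1}}(\tau+\Delta-\theta_i)_+,\qquad\Lambda:=\frac{17n^4}\alpha.$$
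The loss is
$$
\Lambda\,|S\cap D_J|+|G\setminus S|-16\,\delta(\omega).\tag{2}
$$
The first term penalises false selections, the second penalises omissions, and the third excuses omissions when many means are close to the threshold. The game depends on the covariates only through the finite collection of attainable $(D_0,\dots,D_{J+1})$, so a minimax rule can be chosen measurably. Put
$$
Q:=\Lambda^{1/(J-1)},\quad r:=\lceil\log_2(8n\Lambda)\rceil,\quad H:=2\hat s\log_2(2n)\log(n+1),\quad B:=\frac{65JrH}{\Delta^2}.
$$

**Proposition 4.** *If $n\ge2J$, then the game has a minimax randomised rule, and its expected loss is at most $3JQB$ in every state.*

This is the heart of the paper. By the minimax theorem, it is enough to do well against each prior. We reveal the responses in $J$ batches. In each round we discard the points whose posterior probability of being bad exceeds a level $p$, and those whose posterior mean is low. By Lemma S3, the surviving bad points can be located with at most $2prH$ nats of information, and by Lemma S2 one batch then exposes all but $pB$ of them on average. This allows us to divide $p$ by $Q$ in the next round while discarding only $QB$ further points.

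> **Algorithm 1: the selection set $\hat A_\star$.**
>
> 1. Replace each $Y_i$ by an independent $\mathrm{Bern}(Y_i)$ variable.
> 2. For each $\Delta\in\{2^{-k}(1-\tau):k=0,\dots,n-1\}$ and $J\in\{2,\dots,n\}$:
>    - Set $b_j:=\tau$ if $\mathcal F$ is a level set class. Otherwise, set $b_j:=\tau+\frac{(J+1-j)\Delta}{2(J+1)}$.
>    - If $3JQB\le n$, obtain $\hat S$ from a minimax rule for (2). Otherwise, set $\hat S:=\emptyset$.
>    - Put $\hat A_{\Delta,J}:=\langle T_{J+1}(\hat S)\rangle_{J+1}$.
> 3. Output the union $\hat A_\star$ of the sets $\hat A_{\Delta,J}$.

The next result holds for any choice of thresholds as above, and does not require the model to be correct.

**Proposition 5.** *Let $P$ be any distribution on $\mathcal X\times[0,1]$, and let $f\in\mathcal F$ satisfy $\eta\le f$. Then $\mathbb P\big(\hat A_{\Delta,J}\subseteq\mathcal X_\tau(f)\big)\ge1-\alpha/n^2$, and*
$$
\mathbb E\,\mu\big(\mathcal X_{\tau+\Delta}(\eta)\setminus\hat A_{\Delta,J}\big)\le\frac C\Delta\int_{\mathcal X_\tau(f)}(\tau+\Delta-\eta)_+\,d\mu+\frac{CJ^2QL^3\,\mathbb E\hat s}{n\Delta^2}.
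$$

Three consequences are worth noting.

First, for a level set class, we may enlarge $\hat A_\star$ to the hull of all the certified points without affecting any guarantee. For hyper-rectangles, the output is then itself a hyper-rectangle.

Second, that output lies inside the smallest closed hyper-rectangle containing $\mathcal X_\tau(\eta)$ with probability at least $1-\alpha$, under no assumption on $P$ at all. To see this, take $f=1$ on that rectangle and $f=\eta$ elsewhere.

Third, only stars within the sample matter, so the procedure can succeed for benign designs even when $s(\Delta)=\infty$. For increasing functions and the uniform distribution on $[0,1]^d$, for instance, $\mathbb E\hat s=O(n^{1-1/d}\log n)$.

## 4. Lower bound constructions

Let $\Delta\le\epsilon_0/2$, let $1\le k\le s(\Delta)-2$, and let $x_1,\dots,x_{k+2}$ be a $(\tau,\tau+\Delta)$-star with witnesses $f_1,\dots,f_{k+2}$. Truncate each $f_i$ to the interval $[\tau-\Delta,\tau+\Delta]$, and call the result $g_i$. In both types of class, $g_i\in\mathcal F$. Put $g_0:=g_{k+2}$.

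For $q\in(0,1/k]$, let $\mu$ give mass $q$ to each of $x_1,\dots,x_k$, and the remaining mass to $x_{k+1}$. For $i=0,\dots,k$, let $P_i$ have marginal $\mu$ and Bernoulli responses with regression function $g_i$. Then $g_0=\tau+\Delta$ on the support of $\mu$, so $P_0\in\mathcal P_\Delta(\mathcal F)$. For $i\in[k]$, the distribution $P_i$ differs from $P_0$ only at $x_i$, where its regression function lies in $[\tau-\Delta,\tau)$.

For Corollary 3, we move the heavy point $x_{k+1}$ out of the margin. In a level set class, we reset the value of each of $g_0,\dots,g_k$ at $x_{k+1}$ to $1$. In a class closed under minima, we replace each of them by its minimum with $g_{k+1}$. Either way, the preceding description of the difference between $P_i$ and $P_0$ remains true. Moreover, under $P_0$, the mass $\mu(\tau\le\eta<\tau+t)$ is now $0$ for $t\le\Delta$ and $kq$ for $\Delta<t\le1-\tau$.

**Proposition 6.** *In either construction, if $q\le\epsilon_0\log(1/\alpha)/(100n\Delta^2)$, then every valid $\hat A$ has $R_\tau(\hat A)\ge3kq/8$ under $P_0$.*

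## 5. Application to heterogeneous treatment effects

Suppose now that we observe copies of $(X,W,\tilde Y)$, where $W\in\{0,1\}$ indicates treatment and $\tilde Y\in[0,1]$. The propensity score $\pi(x):=\mathbb P(W=1\mid X=x)$ is known and takes values in $[\zeta,1-\zeta]$ for some $\zeta>0$. Define
$$\varphi(x):=\mathbb E(\tilde Y\mid X=x,W=1)-\mathbb E(\tilde Y\mid X=x,W=0).$$
We seek a subset of $\mathcal X_t(\varphi)$. Put $\eta:=(1+\varphi)/2$ and $\tau:=(1+t)/2$, and assume that $\eta\in\mathcal F$. The outcome regression under control is unrestricted.

**Corollary 7.** *Theorem 1 and Corollary 2 hold in this setting, with $n\Delta^2$ replaced by $n\zeta^2\Delta^2$ in the upper bound.*

The proof uses the two reductions of Reeve, Cannings and Samworth (2023, Section 6).

# Supplementary material

## S1. Proofs of the upper bounds

The covariates are fixed until the proof of Proposition 5. We will repeatedly use the following consequence of the definitions. In any state,
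$$
T\cap D_{j-1}=\emptyset\quad\Longrightarrow\quad i\notin\langle T\rangle_j\text{ for all }i\in D_j.\tag{S1}
$$

### S1.1 Three lemmas

**Lemma S1 (Compression).** *For every $j\in[J+1]$ and $V\subseteq[n]$, there is a set $T_j(V)\subseteq V$ such that $|T_j(V)|\le2\hat s\log_2(2n)$ and $i\in\langle T_j(V)\rangle_j$ for all $i\in V$.*

*Proof.* If $|V|<2\hat s$, take all of $V$. Otherwise, consider any $2\hat s$ indices from $V$. Those that lie outside the hull of the remaining $2\hat s-1$ form a $(b_j,b_{j-1})$-star, so there are at most $\hat s$ of them.

Now draw $2\hat s$ indices from $V$ without replacement. By symmetry, the last lies outside the hull of the others with probability at most $1/2$. Hence some $2\hat s-1$ indices have a hull that misses at most $|V|/2$ members of $V$. Repeat the argument on the missed members. After at most $\log_2(2n)$ steps none remain. Since hulls are increasing, the union of the chosen sets has the required properties. ∎

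We fix one such map $T_j$ for each $j$. It takes at most $(n+1)^{2\hat s\log_2(2n)}$ values, so $T_j(V)$ has entropy at most $H$ for any random $V$.

Next, let $\omega$ have a finitely supported prior, and let $(\sigma_1,\dots,\sigma_n)$ be an independent, uniformly random ordering of $[n]$. Define
$$\mathcal G_t:=\sigma\big(\sigma_1,Y_{\sigma_1},\dots,\sigma_t,Y_{\sigma_t}\big),\qquad R_t:=\{\sigma_{t+1},\dots,\sigma_n\},\qquad m_t:=\mathbb E(\theta\mid\mathcal G_t).$$

**Lemma S2 (Pinning).** *Let $0\le u<u'\le n$. Let $U$ be a finitely valued random variable that is conditionally independent of $(\sigma_t,Y_{\sigma_t})_{t>u}$ given $\omega$ and $\mathcal G_u$. Put $M_t:=\mathbb E(\theta\mid U,\mathcal G_t)$. Then*
$$
\sum_{t=u}^{u'-1}\mathbb E\sum_{i\in R_t}\{M_t(i)-m_t(i)\}^2\le\frac n2\,I(U;\omega\mid\mathcal G_u).
$$

*Proof.* Let $t\ge u$. Given $U$ and $\mathcal G_t$, the index $\sigma_{t+1}$ is uniform on $R_t$, and if it equals $i$ then the response is $\mathrm{Bern}(M_t(i))$. Given $\mathcal G_t$ alone, the same is true with $m_t$ in place of $M_t$. By Pinsker's inequality,
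$$
I\big(U;\sigma_{t+1},Y_{\sigma_{t+1}}\mid\mathcal G_t\big)=\frac1{n-t}\,\mathbb E\sum_{i\in R_t}\mathrm{kl}\big(M_t(i),m_t(i)\big)\ge\frac2n\,\mathbb E\sum_{i\in R_t}\{M_t(i)-m_t(i)\}^2 .
$$
By the chain rule and the data processing inequality, the left-hand sides sum to at most $I(U;\omega\mid\mathcal G_u)$. ∎

**Lemma S3 (Rare errors are cheap to locate).** *Let $\omega$ have a finitely supported distribution $\nu$, let $j\in[J]$ and let $p\in(0,1]$. Using $\omega$ and independent randomisation, one can construct a finitely valued $U$ and a set $K(U)\subseteq[n]$ such that*

*(a) $I(U;\omega)\le2prH$;*

*(b) $D_j\subseteq K(U)$;*

*(c) $\mathbb P\big(i\in K(U)\setminus D_{j-1}\big)\le2^{-r}$ for every $i$ with $\nu(i\in D_{j-1})\le p$.*

*Proof.* Let $k:=\lfloor1/(2p)\rfloor+1$. Put $\omega_1:=\omega$, draw $\omega_2,\dots,\omega_k$ independently from $\nu$, and set
$$
V:=[n]\setminus\bigcup_{a=1}^kD_{j-1}(\omega_a),\qquad T:=T_j(V).
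$$
The $\omega_a$ are independent and identically distributed, and $T$ is a symmetric function of them. Therefore
$$
k\,I(T;\omega)=\sum_{a=1}^kI(T;\omega_a)\le I(T;\omega_1,\dots,\omega_k)\le H,
$$
and so $I(T;\omega)\le2pH$.

Carry out this construction $r$ times, with the same $\omega$ but fresh $\omega_2,\dots,\omega_k$, to obtain $U:=(T^{(1)},\dots,T^{(r)})$. Its components are conditionally independent given $\omega$, so $I(U;\omega)\le rI(T;\omega)$. This proves (a).

Let $K(U)$ be the set of indices that lie in none of the hulls $\langle T^{(1)}\rangle_j,\dots,\langle T^{(r)}\rangle_j$. Each of $T^{(1)},\dots,T^{(r)}$ is disjoint from $D_{j-1}(\omega)$, so (b) follows from (S1).

For (c), condition on $\omega$ and suppose that $i\notin D_{j-1}(\omega)$. In each repetition, independently, $i$ belongs to $V$ with probability at least $1-(k-1)p\ge1/2$. When it does, it belongs to $\langle T\rangle_j$. ∎

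### S1.2 Proof of Proposition 4

The randomised rules form a compact convex subset of a Euclidean space, and the expected loss in each state is an affine function of the rule. By the minimax theorem (Sion, 1958), the smallest worst-case expected loss is attained, and it equals the supremum of the Bayes risks over finitely supported priors. We therefore fix such a prior and construct a rule with average loss at most $3JQB$.

Let $\ell:=\lfloor n/(2J)\rfloor$, so that $\ell\ge n/(4J)$. For $j\in[J]$, put $u_j:=(j-1)\ell$ and $p_j:=Q^{1-j}$. Draw $t_j$ uniformly from $\{u_j,\dots,u_j+\ell-1\}$, independently of everything else. Call $i$ *suspect in round $j$* if
$$\mathbb P(i\in D_{j-1}\mid\mathcal G_{u_j})>p_j.$$
Set $S_0:=[n]$ and
$$
S_j:=\big\{i\in S_{j-1}\cap R_{t_j}: i\text{ is not suspect in round }j,\text{ and }m_{t_j}(i)\ge\tau+3\Delta/4\big\}.
$$
Given the times $t_1,\dots,t_J$, the set $S_j$ is $\mathcal G_{t_j}$-measurable.

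**Step 1: false selections.** We claim that
$$
\mathbb E|S_j\cap D_j|\le p_jB\qquad\text{for all }j\in[J].\tag{S2}
$$
Apply Lemma S3, with $p=p_j$, to the posterior distribution given $\mathcal G_{u_j}$. This gives $U$ with $I(U;\omega\mid\mathcal G_{u_j})\le2p_jrH$. Write $m:=m_{t_j}$ and $M:=M_{t_j}$. Since $t_j$ is uniform on its block, Lemma S2 gives
$$
\mathbb E\sum_{i\in R_{t_j}}\{M(i)-m(i)\}^2\le\frac n{2\ell}\cdot2p_jrH\le4p_jJrH.
$$

Put $E:=S_j\cap K(U)$. By Lemma S3(b), this contains $S_j\cap D_j$. No member of $S_j$ is suspect in round $j$, so Lemma S3(c) gives $\mathbb E|E\setminus D_{j-1}|\le n2^{-r}$.

For $i\in E$ we have $m(i)\ge\tau+3\Delta/4$, while $\theta_i\le\tau+\Delta/2$ on $D_{j-1}$. Hence
$$m(i)-\theta_i\ge\Delta/4-\mathbb 1_{\{i\notin D_{j-1}\}}\qquad\text{for }i\in E.$$
The set $E$ is determined by $U$, $\mathcal G_{t_j}$ and the times, so we may replace $\theta$ by $M$ inside the expectation below. Using $z\le\Delta/8+2z^2/\Delta$, we obtain
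$$
\frac\Delta4\,\mathbb E|E|-n2^{-r}\le\mathbb E\sum_{i\in E}\{m(i)-\theta_i\}=\mathbb E\sum_{i\in E}\{m(i)-M(i)\}\le\frac\Delta8\,\mathbb E|E|+\frac{8p_jJrH}\Delta .
$$
Since $8n2^{-r}\le1/\Lambda=p_J\le p_j$, it follows that
$$\mathbb E|E|\le\frac{p_j}\Delta+\frac{64p_jJrH}{\Delta^2}\le p_jB,$$
which proves (S2).

**Step 2: points discarded as suspect.** No point is suspect in round 1, because $p_1=1$. For $j\ge2$, the set $S_{j-1}$ is $\mathcal G_{u_j}$-measurable given the times. By (S2), the expected number of its members that are suspect in round $j$ is therefore at most
$$
\frac1{p_j}\,\mathbb E\sum_{i\in S_{j-1}}\mathbb P(i\in D_{j-1}\mid\mathcal G_{u_j})=\frac{\mathbb E|S_{j-1}\cap D_{j-1}|}{p_j}\le QB.
$$

**Step 3: good points with a low posterior mean.** Let $U^\circ:=T_{J+1}([n]\setminus D_J)$, and let $S^\circ$ be the set of indices in $\langle U^\circ\rangle_{J+1}$. Then $U^\circ$ is a function of $\omega$ with entropy at most $H$. Since $G\cap D_0=\emptyset$, we have $G\subseteq S^\circ$. By (S1), $S^\circ\cap D_{J+1}=\emptyset$.

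Define
$$g_i:=(\tau+\Delta-\theta_i)_+\mathbb 1_{\{i\in S^\circ\}},\qquad g_i(t):=\mathbb E(g_i\mid U^\circ,\mathcal G_t),\qquad M^\circ_t:=\mathbb E(\theta\mid U^\circ,\mathcal G_t).$$
For $i\in S^\circ$, we have $M_t^\circ(i)\ge\tau+\Delta-g_i(t)$. Thus, if $i\in G\cap R_{t_j}$ and $m_{t_j}(i)<\tau+3\Delta/4$, then
$$\max_tg_i(t)>\Delta/8\qquad\text{or}\qquad M^\circ_{t_j}(i)-m_{t_j}(i)>\Delta/8.$$

By Doob's maximal inequality, the expected number of indices satisfying the first condition is at most $(8/\Delta)\sum_i\mathbb Eg_i\le8\,\mathbb E\delta(\omega)$. By Lemma S2, with $u=0$ and $u'=J\ell$, the expected number of pairs $(i,j)$ with $i\in R_{t_j}$ satisfying the second is at most
$$\frac{64}{\Delta^2}\cdot\frac{nH}{2\ell}\le\frac{128JH}{\Delta^2}\le B.$$

**Step 4: conclusion.** Let $R:=\{\sigma_t:t>n/2\}$. Since $t_j<n/2$, we have $R\subseteq R_{t_j}$ for every $j$. A member of $G\cap R$ can therefore be absent from $S_J$ only for one of the reasons in Steps 2 and 3. Hence
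$$
\mathbb E\big|(G\cap R)\setminus S_J\big|\le(J-1)QB+B+8\,\mathbb E\delta(\omega).
$$
Repeat the construction with the ordering reversed, which is again uniformly random, and report the union of the two final sets. The two versions of $R$ cover $[n]$. By (S2), the average loss is at most
$$
2\Lambda p_JB+2(J-1)QB+2B=\{2(J-1)Q+4\}B\le3JQB.\qquad∎
$$

### S1.3 Proof of Proposition 5

Given the covariates, the binarised responses follow the state in which $\theta_i=\eta(X_i)$ and $D_j=\{i:f(X_i)<b_j\}$. This is a legitimate state because $\eta\le f$.

Suppose first that $3JQB\le n$. Then $n\ge2J$ and $1/\Delta\le n$, so $\delta(\omega)\le n^2$. Conditionally on the covariates, Proposition 4 gives
$$
\mathbb P(\hat S\cap D_J\ne\emptyset)\le\frac{16n^2+n}\Lambda\le\frac\alpha{n^2},\qquad\mathbb E|G\setminus\hat S|\le16\,\delta(\omega)+3JQB.\tag{S3}
$$
If $3JQB>n$, then $\hat S=\emptyset$ and (S3) is trivial.

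Write $\hat T:=T_{J+1}(\hat S)$. On the event $\{\hat S\cap D_J=\emptyset\}$, we have $f(X_i)\ge b_J$ for all $i\in\hat T$. Hence $f\ge\tau$ everywhere on $\hat A_{\Delta,J}=\langle\hat T\rangle_{J+1}$. This proves the first claim.

For the second, given a fixed $T\subseteq[n]$, define
$$A_T:=\mathcal X_{\tau+\Delta}(\eta)\setminus\langle T\rangle_{J+1},\qquad N_T:=|\{i\notin T:X_i\in A_T\}|.$$
Conditionally on $(X_i)_{i\in T}$, the variable $N_T$ is binomial with parameters $n-|T|$ and $\mu(A_T)$. Since $1-e^{-1}>1/2$, the variable
$$Z_T:=\tfrac12(n-|T|)\,\mu(A_T)-N_T$$
satisfies $\mathbb Ee^{Z_T}\le1$. Also, $\sum_Tn^{-|T|}=(1+1/n)^n\le e$. By Jensen's inequality,
$$
\mathbb E\big(Z_{\hat T}-|\hat T|\log n\big)\le\log\sum_Tn^{-|T|}\,\mathbb Ee^{Z_T}\le1.
$$
The hull of $\hat T$ contains every point indexed by $\hat S$, so $N_{\hat T}\le|G\setminus\hat S|$. Therefore
$$
n\,\mathbb E\mu(A_{\hat T})\le2\,\mathbb E|G\setminus\hat S|+(1+2\log n)\,\mathbb E|\hat T|+2.
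$$
The result now follows from (S3), together with the bounds $|\hat T|\le C\hat sL$ and $B\le CJL^3\hat s/\Delta^2$ and the identity
$$\mathbb E\delta(\omega)=\frac n\Delta\int_{\mathcal X_\tau(f)}(\tau+\Delta-\eta)_+\,d\mu.\qquad∎$$

### S1.4 Proof of Theorem 1(i)

Apply Proposition 5 with $f=\eta$. Algorithm 1 uses at most $n^2$ pairs $(\Delta,J)$, so $\hat A_\star$ is valid.

For a level set class, $\hat s\le1+s(0)$, and $s$ is constant. For a contraction class, composing the witnesses with $z\mapsto\min\{1,(z-a+\tau)_+\}$ turns an $(a,a+h)$-star into a $(\tau,\tau+h)$-star, whenever $h\le1-\tau$. In both cases, therefore,
$$\hat s\le1+s\big(\Delta/(2J+2)\big).$$
Moreover, $R_\tau(\hat A_\star)\le\mathbb E\mu\big(\mathcal X_\tau(\eta)\setminus\hat A_\star\big)/(1-\alpha)$. Thus, for every pair used by the algorithm,
$$
R_\tau(\hat A_\star)\le C\mu(\tau\le\eta<\tau+\Delta)+\frac{CJ^2QL^3\big\{1+s\big(\Delta/(2J+2)\big)\big\}}{n\Delta^2}.\tag{S4}
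$$

Take $J=\lceil\log_2\Lambda\rceil+1$, so that $J\le CL$ and $Q\le2$. Round a general $\Delta$ down to the grid, which changes it by a factor of at most two. If $J>n$, or if $\Delta$ lies below the grid, then the asserted bound is at least one for a sufficiently large universal $C$, and there is nothing to prove. ∎

## S2. Proofs of the lower bounds and corollaries

*Proof of Proposition 6.* Fix $i\in[k]$ and write $g:=g_i(x_i)$. Since $g\in[\epsilon_0/2,1-\epsilon_0]$, we have $g(1-g)\ge\epsilon_0/4$. Hence
$$
\mathrm{KL}(P_0^{\otimes n},P_i^{\otimes n})=nq\,\mathrm{kl}(\tau+\Delta,g)\le\frac{nq(2\Delta)^2}{g(1-g)}\le\frac{16nq\Delta^2}{\epsilon_0}\le0.16\log(1/\alpha).
$$
Validity implies that $\mathbb P_{P_i}(x_i\in\hat A)\le\alpha$. Suppose that $\mathbb P_{P_0}(x_i\in\hat A)\ge1/2$. By the data processing inequality and the bound $\mathrm{kl}(p,p')\ge p\log(1/p')-\log2$, the divergence would then be at least
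$$\tfrac12\log(1/\alpha)-\log2\ge\tfrac16\log(1/\alpha),$$
which is a contradiction. Under $P_0$, therefore, the event $\{x_i\notin\hat A\}\cap\{\hat A\subseteq\mathcal X_\tau(\eta)\}$ has probability at least $1/2-\alpha\ge3/8$. Multiplying by $q$ and summing over $i$ gives the result. ∎

*Proof of Theorem 1(ii).* We may assume that $s(\Delta)\ge3$. In Proposition 6, take
$$q=\min\Big\{\frac1k,\ \frac{\epsilon_0\log(1/\alpha)}{100n\Delta^2}\Big\},$$
with $k=s(\Delta)-2$, or with $k$ arbitrarily large if $s(\Delta)=\infty$. ∎

*Proof of Corollary 2.* Suppose that (a) holds and fix $\Delta$. Apply (S4) with $J=9$ and with a fixed grid value not exceeding $\Delta$. The first term vanishes on $\mathcal P_\Delta(\mathcal F)$. Since $Q=O(n^{1/2})$, the second tends to zero, which gives (b).

If (a) fails, then by monotonicity $s(\Delta)=\infty$ for some $\Delta\le\epsilon_0/2$. Theorem 1(ii) then bounds the worst-case regret below by $c$ for every $n$, so (b) fails. ∎

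*Proof of Corollary 3.* Put $\Delta_n:=(s_0/n)^{1/(\gamma+2+v)}$. If $\Delta_n\le\Delta_0$, then the upper bound follows from Theorem 1(i) with $\Delta=\Delta_n$. Otherwise it follows from $R_\tau\le1$.

For the lower bound, use the second construction of Section 4, with $\Delta=\min(\Delta_n,\Delta_0)$, $k=s(\Delta)-2$ and
$$q=\min\Big\{\frac{\Delta^\gamma}k,\ \frac{\epsilon_0\log(1/\alpha)}{100n\Delta^2}\Big\}.$$
Then $P_0\in\mathcal P^\gamma(\mathcal F)$. Since $k/(n\Delta^2)\ge c_0\Delta^\gamma$, Proposition 6 gives the claim. ∎

*Proof of Corollary 7.* For the upper bound, define the proxy response
$$
Y:=\frac12\bigg\{1+\frac{\zeta\,(W-\pi(X))\,\tilde Y}{\pi(X)(1-\pi(X))}\bigg\}\in[0,1].
$$
Its regression function is $\psi\circ\eta$, where $\psi(z):=1/2+\zeta(z-1/2)$. Apply Proposition 5 to the class $\psi\circ\mathcal F$, with $\tau$ and the thresholds of Algorithm 1 mapped by $\psi$, and with $\zeta\Delta$ in place of $\Delta$. Stars and hulls are unchanged. Thus (S4) holds with $n\zeta^2\Delta^2$ in the denominator, and the upper bounds follow as before.

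For the lower bound, given $(X,Y)\sim P\in\mathcal P(\mathcal F)$, draw $W\sim\mathrm{Bern}(\pi(X))$ conditionally independently of $Y$ given $X$, and set $\tilde Y:=WY+(1-W)(1-Y)$. The treatment effect is then $2\eta-1$. Any valid procedure for treatment effects therefore gives a valid procedure for regression with the same regret, to which Theorem 1(ii) applies. ∎

## S3. Proofs of the claims in the examples

In Examples 1, 3 and 4, composition with a non-decreasing $1$-Lipschitz map clearly preserves the class. The functions below are understood to be truncated to $[0,1]$.

*Example 1.* In a star, $\rho(x_i,x_j)\ge f_i(x_j)-f_i(x_i)>\Delta$. Conversely, given finitely many points with pairwise distances exceeding $\Delta$, take $f_i=\tau-\epsilon+\rho(\cdot,x_i)$ for sufficiently small $\epsilon>0$. The Hölder case corresponds to $\rho(x,x')=\lambda\|x-x'\|_\infty^\beta$.

*Example 2.* Each point of a star lies outside a hyper-rectangle that contains the others. It is therefore the unique maximiser or the unique minimiser of some coordinate, so there are at most $2d$ points. The standard basis vectors and their negatives attain this bound. Any finite subset of $\mathbb R$ is a star for unions of two intervals, and any finite subset of a circle is a star for half-planes.

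*Example 3.* If $x_j\preceq x_i$, then $f_i(x_j)\le f_i(x_i)<\tau$, so every star is an antichain. Conversely, for an antichain, take $f_i(x)=\mathbb 1_{\{x\npreceq x_i\}}$.

For the claim at the end of Section 3, divide $[0,1)^d$ into $m^d$ equal half-open cubes, where $m=\lceil n^{1/d}\rceil$. These fall into at most $dm^{d-1}$ diagonals in the direction $(1,\dots,1)$, and an antichain meets at most one cube on each diagonal. Each cube contains at most one observation on average, so the expected maximum number of observations in a cube is $O(\log n)$.

*Example 4.* Assign to each point of a star a set of $k$ coordinates that determines its witness. Points with the same set are more than $\Delta$ apart on those coordinates, so there are at most $\lceil1/\Delta\rceil^k$ of them. This gives the upper bound.

For the lower bound, take all points with exactly $k$ non-zero coordinates, each a multiple of $2\Delta$ in $(0,1]$. If $x_i$ has support $A_i$, then every other such point differs from $x_i$ by at least $2\Delta$ in some coordinate of $A_i$. Hence the functions
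$$f_i(x)=\tau-\Delta+\max_{a\in A_i}|x_a-x_{i,a}|$$
witness a star. ∎
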